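\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\partial}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\Sol}{{\mathcal S}}
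\newcommand{\bu}{{\bf u}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bw}{{\bf w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\app}{{\rm app}}

\title[Existence of Contact Discontinuities]
{Existence of Contact Discontinuities for General Systems of Conservation Laws, and of Three-Dimensional Alfv\'en Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The existence of multi-dimensional contact discontinuities is studied for an arbitrary system of conservation laws with analytic fluxes and a linearly degenerate field of constant multiplicity. The front is free and characteristic, and its symbol need not be elliptic. It is proved that a planar discontinuity is nonlinearly stable, in Gevrey classes of index close to one, as soon as the planar discontinuities near it have no growing normal modes. Nothing is assumed about the neutral modes, and no symmetrizer is needed. The front is absorbed into a larger, weakly hyperbolic system, whose outgoing modes are separated by an upper triangularization at complex states.
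Two open cases are treated as applications. In three-dimensional compressible MHD, nonplanar Alfv\'en discontinuities exist for Gevrey data throughout the interior of the domain of neutral stability, and this interior is shown to be nonempty. Two-dimensional nonisentropic vortex sheets are nonlinearly stable for Gevrey data at the critical velocity excluded by the Sobolev theory. At that velocity an arbitrarily weak acceleration makes the linearized problem ill-posed in $C^\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A contact discontinuity is a front that travels at a linearly degenerate characteristic speed of the states on both of its sides. The vortex sheets of gas dynamics and the Alfv\'en (rotational) discontinuities of magnetohydrodynamics (MHD) are examples. Shocks, rarefactions and contacts are the three elementary waves of hyperbolic conservation laws. For the first two, Majda \cite{Majda} and Alinhac \cite{Alinhac} proved multi-dimensional existence theorems for general systems. For contacts, the general result known to us is Harabetian's convergent series \cite{Harabetian}, which needs analytic data and does not distinguish stable fronts from unstable ones.

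In this paper we look for contact discontinuities, with non-analytic data, of a general system
\begin{equation}\label{cons}
\p_tU+\sum_{j=1}^{d-1}\p_{y_j}F_j(U)+\p_XF_d(U)=0,\qquad (y,X)\in\R^{d-1}\times\R,\quad U\in\R^N,
\end{equation}
where $d\ge2$ and the fluxes are real analytic.

The existing theory treats one model at a time. For a polytropic gas in two dimensions, a planar vortex sheet has no growing modes exactly when its velocity jump and sound speeds satisfy $|[\bu]|\ge(c_+^{2/3}+c_-^{2/3})^{3/2}$; see Miles \cite{Miles} and Coulombel-Morando \cite{CM}. Under the strict inequality, Coulombel-Secchi \cite{CS} proved nonlinear stability for isentropic flows. Morando-Trebeschi-Wang \cite{MTW} extended this to nonisentropic flows with $|[\bu]|\ne\sqrt2(c_++c_-)$. They left open the excluded value, where the Lopatinskii determinant has a double root. The same restriction appears in the recent paper \cite{LiXu}.

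In MHD, current-vortex sheets were constructed by Chen-Wang \cite{CW} and Trakhinin \cite{Trakhinin}, and contacts with a transversal field by Morando-Trakhinin-Trebeschi \cite{MTT} and Wang-Xin \cite{WX}. For Alfv\'en discontinuities, Ilin-Trakhinin \cite{IT} observed that the symbol of the front is not elliptic, and computed numerically the domains of neutral stability and of violent instability. Whether neutrally stable nonplanar Alfv\'en discontinuities exist locally in time is stated as an open problem by Ruan-Trakhinin \cite[Section 4.2]{RT}.

These problems share one obstacle. The uniform Lopatinskii condition fails, and an estimate in Sobolev spaces then rests on special identities or on a detailed description of the neutral modes, the poles and the glancing points. For a general system no such description is available. Moreover, when the multiplicities vary, even the uniform condition does not imply well-posedness in Sobolev spaces (M\'etivier \cite{Metivier}).

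We start from an idea of Chen-Hu-Wang \cite{CHW}, who studied elastic vortex sheets with constant coefficients. They replace the Kreiss symmetrizer by an upper triangularization, determine the outgoing modes from their behavior at infinity, and read the incoming modes off the Lopatinskii determinant. This procedure is unaffected by collisions of roots and branch points. We show that it gives a resolvent bound with a finite loss for every system considered here, and that the bound persists in a wedge of \emph{complex} states. Such states appear when the equations are differentiated many times, and the bound then closes a nonlinear estimate in Gevrey classes. Since no symmetrizer is used, we are also free to add the gradient of the front to the unknowns. This removes the free boundary whether or not its symbol is elliptic. The outcome is a general existence theorem whose only stability hypothesis is the absence of growing modes.

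Several other ideas are borrowed. Gevrey well-posedness of the weakly hyperbolic Cauchy problem is due to Bronshtein \cite{Bronshtein}. The evaluation of Taylor polynomials at a complex displacement, combined with triangularization, is used for that problem by Colombini-Nishitani-Rauch \cite{CNR}. For linear mixed problems, the role of the Lopatinskii condition goes back to Hersh \cite{Hersh} and Kajitani \cite{Kajitani}, and a Gevrey theory was developed by Kajitani-Wakabayashi \cite{KW}. The last work is the closest predecessor of our linear estimate. We need a version with a characteristic boundary, with the Lopatinskii condition known only on a subspace of states, and with the solution in the same Banach algebra as the coefficients, and we prove it directly. The eikonal change of variables comes from \cite{FM,CS}.

Our results concern Gevrey data, and the index we obtain is not optimal. Theorem \ref{thm euler}(2) shows that, in this generality, linear estimates with a finite loss of derivatives are false. We do not decide whether Alfv\'en discontinuities exist for Sobolev data. Current-vortex sheets and elastic vortex sheets are not covered, because their multiplicity is constant only under a constraint.

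The paper proceeds as follows. Section \ref{sec_formulation} states the problem and the results. Section \ref{sec_reduction} eliminates the front. Section \ref{sec_modes} studies the Lopatinskii determinant and separates the modes at complex states. Section \ref{sec_estimates} contains the linear estimates, and Section \ref{sec_proof} the nonlinear argument. The Euler and MHD equations are treated in Section \ref{sec_applications}.

\section{Formulation of the Problem and Main Results}\label{sec_formulation}

In this section we write the equations in a fixed domain, define the normal modes, and state the theorems.

\subsection{Governing equations for contact discontinuities}

For $p\in\R^{d-1}$ put
\[
F_\nu(U,p)=F_d(U)-\sum_{j<d}p_jF_j(U),\qquad A_\nu=d_UF_\nu .
\]
On a front $X=\varphi(t,y)$ the Rankine-Hugoniot conditions are $\p_t\varphi\,[U]=[F_\nu(U,\nabla_y\varphi)]$, where $[f]=f^+-f^-$. We fix two states $\underline U^\pm$ and make the following assumptions for $(U,p)$ near $(\underline U^\pm,0)$.
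\begin{itemize}
\item[(A1)] Every real linear combination of the matrices $F_j'(U)$ has real spectrum.
\item[(A2)] There are an analytic map $R(U,p)\in\R^{N-m}$ with $R(\underline U^+,0)=R(\underline U^-,0)$, and analytic functions $\Lambda,\Psi$ common to both sides, such that $\lambda:=\Lambda(R,p)$ is a semisimple eigenvalue of $A_\nu$ of multiplicity $m$ and
\[
\ker(A_\nu-\lambda)=\ker d_UR,\qquad F_\nu-\lambda U=\Psi(R,p).
\]
The number of eigenvalues of $A_\nu$ below $\lambda$ is the same on both sides.
\end{itemize}
Assumption (A2) is the local description of a contact discontinuity of arbitrary strength in a linearly degenerate field of constant multiplicity. Indeed, the eigenspaces of such a field are tangent to a foliation, and $\lambda$ and $F_\nu-\lambda U$ are constant on the leaves. One takes for $R$ a complete set of Riemann invariants, continued along the leaf from $\underline U^-$ to $\underline U^+$. We write $\Lambda_R,\Lambda_p$ for the partial derivatives of $\Lambda$.

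The front is a contact discontinuity if $[R(U,\nabla_y\varphi)]=0$ and $\p_t\varphi=\lambda$. By (A2) this implies the Rankine-Hugoniot conditions. Parametrize the two sides by $X=\Phi^\pm(t,y,x)$, $x\ge0$, with characteristic level surfaces. Writing $\p_j=\p_{y_j}$, we obtain for $x>0$
\begin{equation}\label{interior}
\begin{cases}
\displaystyle\p_tU^\pm+\sum_{j<d}F_j'(U^\pm)\p_jU^\pm+\frac{(A_\nu-\lambda)(U^\pm,\nabla_y\Phi^\pm)}{\p_x\Phi^\pm}\,\p_xU^\pm=0,\\[2mm]
\p_t\Phi^\pm=\lambda(U^\pm,\nabla_y\Phi^\pm),
\end{cases}
\end{equation}
with the boundary and initial conditions
\begin{gather}
\Phi^+=\Phi^-,\quad R(U^+,\nabla_y\Phi^+)=R(U^-,\nabla_y\Phi^-)\qquad\text{at }x=0,\label{boundary}\\
U^\pm=U_0^\pm(y,x),\quad\Phi^\pm=\pm x+\varphi_0(y)\qquad\text{at }t=0.\label{initial}
\end{gather}
The data are \emph{compatible} if the formal power series in $t$ determined by \eqref{interior} and \eqref{initial} satisfies \eqref{boundary}. For instance, any perturbation of the planar solution that vanishes near the initial front is compatible.

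\subsection{Linearized problem}

A \emph{planar contact} is a triple $(U^+,U^-,p)$ with $R(U^+,p)=R(U^-,p)$. A \emph{growing mode} of it is a nonzero solution $(\dot U^\pm,\dot\varphi)$, with $\dot U^\pm$ decaying exponentially as $X\to\pm\infty$, of
\begin{equation}\label{mode}
\begin{cases}
\displaystyle\Big(\tau+i\sum_{j<d}\eta_jF_j'(U^\pm)\Big)\dot U^\pm+(A_\nu-\lambda)(U^\pm,p)\frac{d\dot U^\pm}{dX}=0,&\pm X>0,\\[2mm]
\dot R^+=\dot R^-,\qquad(\tau-i\Lambda_p\cdot\eta)\dot\varphi=\Lambda_R\dot R^\pm,
\end{cases}
\end{equation}
for some $\Re\tau>0$ and $\eta\in\R^{d-1}$. Here $\dot R^\pm=d_UR\,\dot U^\pm(0)+i\dot\varphi\,d_pR\,\eta$. Our stability hypothesis is
\begin{itemize}
\item[(L)] No planar contact in some neighborhood of $(\underline U^+,\underline U^-,0)$ has a growing mode.
\end{itemize}
By (A2), a solution of \eqref{mode} satisfies the linearized Rankine-Hugoniot conditions. Thus (L) holds in the interior of the usual domain of weak (neutral) stability.

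For $s>1$, $L\ge1$ and a function $g(y,x)$ set
\[
\|g\|_{s,L}=\sup_\alpha\frac{\|\p^\alpha g\|_{L^\infty}}{L^{|\alpha|}|\alpha|!^s}.
\]
The tangential variables are $z=(t,y)$, with $\p_0=\p_t$. For $e\in\R^d$ let $\p_e=e\cdot\p_z$, and put $|\nabla^kg|=\sup_{|e|=1}|\p_e^kg|$. By Banach's theorem on symmetric multilinear forms \cite{Banach}, $|\p_{e_1}\cdots\p_{e_k}g|\le|\nabla^kg|$ for all unit vectors $e_i$. Let $G^s_T$ be the class of $C^\infty$ functions $g$ on $[0,T]\times\R^{d-1}\times[0,\infty)$ for which there are $L$ and constants $C_q$ with $|\nabla^k\p_x^qg|\le C_qL^kk!^s$ for all $k,q$.

\subsection{Main results and methodology}

\begin{Theorem}\label{main thm}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(L)}. There is $s_0>1$ such that the following holds for $1<s\le s_0$.

(1) For all $T>0$ and $L\ge1$ there are $\EE_0,L_*,C>0$ with this property. If the data are compatible and
\[
\EE:=\sum_\pm\|U_0^\pm-\underline U^\pm\|_{s,L}+\|\nabla_y\varphi_0\|_{s,L}\le\EE_0,
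\]
then \eqref{interior}-\eqref{initial} has a unique solution with
$V:=(U^\pm-\underline U^\pm,\nabla_y\Phi^\pm,\p_x\Phi^\pm\mp1)\in G^s_T$. It satisfies
\begin{equation}\label{main estimate}
|\nabla^kV|+|\nabla^k\p_xV|\le C\EE L_*^kk!^s,\qquad k\ge0.
\end{equation}

(2) Let compatible data of Gevrey class $s$ and of any size be given near the origin, with $U_0^\pm(0)=\underline U^\pm$ and $\nabla_y\varphi_0(0)=0$. Then \eqref{interior}-\eqref{initial} has a $C^\infty$ solution in a neighborhood of the origin in $\{t\ge0,\ x\ge0\}$.
\end{Theorem}

\begin{Remark}
If (L) fails, then planar contacts arbitrarily close to the given one have growing modes. By scaling, their growth rates are proportional to the frequency, so the linearized problems at these solutions are ill-posed in every Gevrey class $s>1$. In this sense (L) is also necessary.
\end{Remark}

\begin{Theorem}\label{thm euler}
Consider a planar vortex sheet of the two-dimensional nonisentropic Euler equations for a polytropic gas with exponent $\Gamma>1$.

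(1) If $|[\bu]|>(c_+^{2/3}+c_-^{2/3})^{3/2}$, the conclusions of Theorem \ref{main thm} hold. This includes the critical case
\begin{equation}\label{critical}
|[\bu]|=\sqrt2\,(c_++c_-),\qquad c_+\ne c_-.
\end{equation}

(2) Assume \eqref{critical}. For every $g>0$ there is an exact vortex sheet with front $X=gt^2/2$, with the same sound speeds and velocity jump, whose linearization has spatially decaying modes of wave number $\eta$ and growth rate
\[
\big(\tfrac12+o(1)\big)\sqrt{(\Gamma-1)g\eta},\qquad\eta\to+\infty .
\]
Hence this linearization admits no estimate with a finite loss of derivatives, and is ill-posed in the Gevrey classes $s>2$.
\end{Theorem}

\begin{Theorem}\label{thm mhd}
Consider a planar Alfv\'en discontinuity of three-dimensional ideal compressible MHD with an analytic equation of state, in a Galilean frame in which its normal speed is not zero.

(1) If it lies in the interior of the set of Alfv\'en discontinuities without growing modes, the conclusions of Theorem \ref{main thm} hold, and $\Dv\bH=0$ is propagated.

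(2) This interior is nonempty. More precisely, let $b=|H_n|/|\bH|\in(0,1)$, where $H_n$ is the normal field, and let $c$ be the sound speed. The hypothesis of (1) holds if $|[\bH]|/|\bH|>0$ is small in terms of $b$, and $c\sqrt\rho/|\bH|$ is small in terms of these two numbers.
\end{Theorem}

We sketch the proof of Theorem \ref{main thm}. After the front is eliminated, the linear operator has the form $E\p_x+\sum A_j(a)\p_j$ with $E$ constant. We estimate $\p_e^ku$ with the weight $e^{-(k+1)t}$. Write $s=1+2\beta$. The frequencies $\zeta$ outside the range $k^{1+\beta}\lesssim|\zeta|\lesssim k^{1+3\beta}$ are controlled by the derivatives of order $k\pm1$. Inside this range, the leading terms of the Leibniz formula add up to the operator frozen at the complex state
\[
\tilde a\approx a\big(z+ke/(e\cdot\zeta)\big).
\]
The separation of modes bounds its inverse by $k^{-1}(|\zeta|/k)^{n_0}$ for some $n_0$. For small $\beta$ this is a gain of almost $k^{-1}$, which absorbs the errors made in freezing the coefficients.

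\section{Reduction of the System and Elimination of the Front}\label{sec_reduction}

In this section we turn \eqref{interior}-\eqref{boundary} into a first order system with a constant normal matrix and a linear boundary condition.

On each side put $p=\nabla_y\Phi$, $J=\p_x\Phi$ and $v=R(U,p)$. Choose $m$ linear functions $\pi$ of $U$ such that $(U,p)\mapsto(v,\pi,p)$ is a local diffeomorphism. By (A2), $A_\nu-\lambda=K\,d_UR$ for an injective analytic matrix $K(U,p)$. Let $\TT=\p_t-\Lambda_p\cdot\nabla_y$. Differentiating $\p_t\Phi=\Lambda(v,p)$ and using $\p_xp=\nabla_yJ$, we find
\begin{subequations}\label{prolonged}
\begin{align}
&\p_tU+\sum_{j<d}F_j'(U)\p_jU+J^{-1}K\,(\p_xv-d_pR\,\nabla_yJ)=0,\label{pa}\\
&\TT p_i=\Lambda_R\,\p_iv\qquad(1\le i<d),\label{pb}\\
&\TT J=\Lambda_R\,\p_xv.\label{pc}
\end{align}
\end{subequations}
From now on $v,\pi,p,J$ are independent unknowns. The only normal derivative in \eqref{prolonged} is $\p_xv$, and its coefficient is injective. We multiply \eqref{pa}, \eqref{pc} by a suitable invertible analytic matrix, leave \eqref{pb} as it is, join the two sides, and subtract the reference state. The result is
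\begin{equation}\label{system}
\LL(u)u=0,\qquad Bv|_{x=0}=0,\qquad\text{where}\quad\LL(a)=E\p_x+\sum_{j=0}^{d-1}A_j(a)\p_j .
\end{equation}
Here $u=(v,w)\in\R^n$, $v=(v^+,v^-)\in\R^r$ with $r=2(N-m)$, and $w=(\pi^\pm,p^\pm,J^\pm\mp1)$. Moreover $E={\rm diag}(I_r,0)$, $Bv=v^+-v^-$, and the $A_j$ are analytic near $0$. The traces of contact discontinuities lie in the subspace
\[
\MM=\{u:\ v^+=v^-,\ p^+=p^-\}.
\]

\begin{Lemma}\label{recover}
Let $u$ be a small smooth solution of \eqref{system} with bounded derivatives. Suppose that $u|_{x=0}\in\MM$, and that $p^\pm=\nabla_y\varphi_0$, $J^\pm=\pm1$ at $t=0$. Then $u$ comes from a solution of \eqref{interior}-\eqref{initial}. The same holds locally near the origin.
\end{Lemma}

\begin{proof}
Define $\Phi^\pm$ by the linear transport equation $\TT\Phi=\Lambda-\Lambda_p\cdot p$ with the data \eqref{initial}. Write $p_d=J$ and $\p_d=\p_x$. By \eqref{pb} and \eqref{pc},
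\[
\TT(\p_i\Phi-p_i)=\p_i(\Lambda_p)\cdot(\nabla_y\Phi-p),\qquad1\le i\le d.
\]
Hence $p=\nabla_y\Phi$ and $J=\p_x\Phi$, and then $\p_t\Phi=\Lambda$. Now \eqref{pa} is the first equation in \eqref{interior}. At $x=0$ the functions $\Phi^\pm$ solve the same transport problem, so they agree.
\end{proof}

For $\zeta=(\tau,i\eta)$ put $A(a,\zeta)=\sum\zeta_jA_j(a)$. We denote by $A^{11},A^{12},A^{21},A^{22}$ its blocks in the splitting $u=(v,w)$, and we write $\gamma=\Re\tau$.

\begin{Lemma}\label{hyp}
Let $a$ be real and small, $\gamma>0$ and $\eta\in\R^{d-1}$.

(1) The matrix $A(a,\zeta)+i\xi_dE$ is invertible for all real $\xi_d$. The matrix $A_0^{22}(a)$ is invertible.

(2) If $a\in\MM$, no nonzero exponentially decaying solution of $E\dot u'+A(a,\zeta)\dot u=0$ on $x>0$ satisfies $B\dot v(0)=0$. For $\eta=0$ the decaying solutions form a space of dimension $N-m$.
\end{Lemma}

\begin{proof}
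Consider a solution of the frozen equations on one side, and define $\dot U$ by linearizing the change of unknowns, so that $\dot v=d_UR\,\dot U+d_pR\,\dot p$. Put $\dot\Phi=\Lambda_R\dot v/(\tau-i\Lambda_p\cdot\eta)$. Then \eqref{pb} and \eqref{pc} say that $\dot p=i\eta\dot\Phi$ and $\dot J=\dot\Phi'$. It follows that
\begin{equation}\label{frozen}
\Big(\tau+i\sum_{j<d}\eta_jF_j'\Big)\dot U+J^{-1}(A_\nu-\lambda)\dot U'=0,\qquad(\tau-i\,d_p\lambda\,\eta)\dot\Phi=d_U\lambda\,\dot U .
\end{equation}
These steps can be reversed. Thus $\dot u\mapsto\dot U$ is a bijection onto the solutions of the first equation in \eqref{frozen}, and it preserves exponential decay.

By (A1) that equation has no nonzero solution proportional to $e^{i\xi_dx}$, which is the first claim. Next let $A_0^{22}\dot w=0$, and put $\dot v=0$ and $h=-A_0^{12}\dot w$. On each side this means
\[
\dot U+J^{-1}Kh=0,\qquad\dot p=0,\qquad\dot J=\Lambda_Rh .
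\]
So $\dot U$ lies in both the range and the kernel of $A_\nu-\lambda$. Semisimplicity gives $\dot U=0$, hence $h=0$ and $\dot w=0$.

If $a\in\MM$ and $B\dot v(0)=0$, then $\dot\Phi^+(0)=\dot\Phi^-(0)=:\dot\varphi$. With $X=J^\pm x$ we obtain a solution of \eqref{mode}, which vanishes by (L). For $\eta=0$, the decaying solutions of \eqref{frozen} are counted by the eigenvalues above $\lambda$ on the $+$ side and those below $\lambda$ on the $-$ side. By (A2) there are $N-m$ of them.
\end{proof}

\section{Normal Mode Analysis}\label{sec_modes}

In this section we invert the frozen operator at complex states whose imaginary part is small compared with $\gamma/|\zeta|$.

\subsection{Complex states}

The next lemma is a form of the local Bochner tube theorem (cf. \cite{Komatsu}). We include a proof.

\begin{Lemma}\label{wedge}
Let $\OO\subset\R^q\times\C$ be open, $\KK\subset\OO$ compact and $\kappa_0>0$. Let $Z$ be a relatively closed subset of
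\[
\{(\alpha,\tau)\in\C^q\times\C:\ (\Re\alpha,\tau)\in\OO,\ |\Im\alpha|<\kappa_0\Re\tau\}
\]
which is locally the zero set of one holomorphic function and contains no point with $\alpha$ real. Then there is $\kappa>0$ such that $Z$ has no point with $(\Re\alpha,\tau)\in\KK$ and $|\Im\alpha|\le\kappa\Re\tau$.
\end{Lemma}

\begin{proof}
Choose $\varrho>0$ so that the closed $2\varrho$-neighborhood $\KK'$ of $\KK$ lies in $\OO$. By compactness there is $0<\kappa_1<\min(\kappa_0,\frac12)$ such that $Z$ has no point over $\KK'$ with $\gamma\ge\varrho/2$ and $|\Im\alpha|\le\kappa_1\gamma$.

Let $(\alpha_0,\tau_0)\in\KK$ with $0<\Re\tau_0<\varrho/2$, and let $e\in\R^q$ be a unit vector. We work in the complex plane $\alpha=\alpha_0+\omega e$, $\tau=i\Im\tau_0+\mu$, where $\omega=\omega_1+i\omega_2$ and $\mu=\gamma+i\sigma$. On
\[
D=\{\omega_1^2+\sigma^2<\varrho^2,\ \ 0<\gamma<\varrho/2,\ \ 0<\omega_2<\kappa_1\gamma\}
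\]
we have
\[
h:=\Re\Big(\mu\omega^2-\frac{\mu^3}3\Big)=\gamma(\omega_1^2+\sigma^2)-2\sigma\omega_1\omega_2-\gamma\omega_2^2-\frac{\gamma^3}3\ge\gamma\Big(\frac{\omega_1^2+\sigma^2}2-\gamma^2\Big).
\]
Hence the pluriharmonic function $\psi=\omega_2-\kappa_1\gamma/2+2\kappa_1h/\varrho^2$ is nonnegative on the parts of $\p D$ where $\omega_2=\kappa_1\gamma$ (including $\gamma=0$) or $\omega_1^2+\sigma^2=\varrho^2$. The rest of $\p D$ does not meet the closure of $Z\cap D$.

If $\psi$ were negative somewhere on $Z\cap D$, then for small $\epsilon>0$ the function $\psi-\epsilon(|\omega|^2+|\mu|^2)$ would attain a minimum on $Z\cap D$. The zero set of a holomorphic function of two variables contains a nonconstant holomorphic disc through each of its points. On such a disc our function is superharmonic and not constant, a contradiction. So $\psi\ge0$ on $Z\cap D$. At $\omega_1=\sigma=0$ we have $h\le0$, and therefore $\omega_2\ge\kappa_1\gamma/2$. Take $\kappa=\kappa_1/3$.
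\end{proof}

\subsection{Lopatinskii determinant}

Where $A^{22}$ is invertible, set
\[
G=-A^{11}+A^{12}(A^{22})^{-1}A^{21},
\]
so that the homogeneous frozen system reduces to $v'=Gv$. Let $E^s$ be the stable subspace of $G$, and let $\MM_\C$ be the complexification of $\MM$. For $\rho_0,\kappa>0$ define
\[
\Sigma=\{(a,\zeta):\ a\in\C^n,\ |\Re a|\le\rho_0,\ \eta\in\R^{d-1},\ |\zeta|=1,\ \gamma>0,\ |\Im a|\le\kappa\gamma\}.
\]

\begin{Lemma}\label{lopatinskii}
There are $\rho_0,\kappa,c,\ell>0$ such that on $\Sigma$
\[
|\det A^{22}|\ge c\gamma^\ell,\qquad|\Re\mu|\ge c\gamma^\ell\quad\text{for all eigenvalues $\mu$ of $G$}.
\]
If moreover $a\in\MM_\C$, then $B:E^s\to\C^{N-m}$ is bijective and $|Bv|\ge c\gamma^\ell|v|$ on $E^s$.
\end{Lemma}

\begin{proof}
Take $\rho_0$ so small that Lemma \ref{hyp} holds for $|a|<3\rho_0$ and the $A_j$ are holomorphic for $|a|<8\rho_0$. Consider
\[
\Pi(a,\zeta,\theta)=\det\begin{pmatrix}\cos\theta\,A^{11}+i\sin\theta&\cos\theta\,A^{12}\\A^{21}&A^{22}\end{pmatrix}.
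\]
For real $a,\eta,\theta$ with $\cos\theta\ne0$, it has no zero with $\gamma>0$, by Lemma \ref{hyp}(1). For $\cos\theta=0$ it equals $(\pm i)^r\det A^{22}$, a nonzero polynomial in $\tau$. Hurwitz's theorem gives the same conclusion there.

Apply Lemma \ref{wedge} to the zero set of $\Pi$, with $\alpha=(a,\eta,\theta)$ and $\KK=\{|a|\le2\rho_0,\ |\zeta|\le2,\ |\theta|\le\pi/2\}$. We obtain a wedge $|\Im(a,\eta)|<\kappa_0\gamma$ over this set in which $A^{22}$ is invertible and $G$ has no imaginary eigenvalue. In this wedge $E^s$ is holomorphic. Its dimension is $N-m$, by connectedness and Lemma \ref{hyp}(2).

The Lopatinskii determinant $\det(B|_{E^s})$, computed in local holomorphic bases, does not vanish for real $a\in\MM$ and real $\eta$. We apply Lemma \ref{wedge} again, with $\alpha=(a,\eta)\in\MM_\C\times\C^{d-1}$ and $\KK=\{|a|\le\rho_0,\ |\zeta|\le1\}$. For small $\kappa$, the determinant has no zero on $\Sigma\cap\{a\in\MM_\C\}$.

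Thus $|\det A^{22}|$, $\min|\Re\mu|$ and $\min\{|Bv|:v\in E^s,\ |v|=1\}$ are positive and continuous on the sets in question. They are semialgebraic functions of the entries of $A(a,\zeta)$. Their minima over the compact parts $\{\gamma\ge\gamma_0\}$ are therefore positive, globally subanalytic functions of $\gamma_0$. Any such function is bounded below by a power of $\gamma_0$ as $\gamma_0\to0$ (\L ojasiewicz; see \cite{DM}).
\end{proof}

\subsection{Separation of modes}

For $I=\R$ or $I=\R_+$, let ${\mathcal D}(I)$ consist of the $u\in L^\infty(I)$ with $v'\in L^\infty(I)$, and with $Bv(0)=0$ when $I=\R_+$.

\begin{Proposition}\label{resolvent}
There are $C,n_0\ge1$ with the following property. Let $\gamma>0$, $\eta\in\R^{d-1}$ and
\[
|\Re a|\le\rho_0,\qquad|\Im a|\,|\zeta|\le\kappa\gamma,\qquad a\in\MM_\C\ \text{ if }I=\R_+ .
\]
Then $E\p_x+A(a,\zeta):{\mathcal D}(I)\to L^\infty(I)$ has an inverse $\RR(a,\zeta)$, and
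\begin{equation}\label{res bound}
\|\RR(a,\zeta)\|_{L^\infty\to L^\infty}+|A^{22}(a,\zeta)^{-1}|\le C\gamma^{-1}(|\zeta|/\gamma)^{n_0}.
\end{equation}
\end{Proposition}

\begin{proof}
Rescaling $x$, we may take $|\zeta|=1$. The equation with source $(f^1,f^2)$ is equivalent to
\[
w=(A^{22})^{-1}(f^2-A^{21}v),\qquad v'=Gv+h,\qquad h=f^1-A^{12}(A^{22})^{-1}f^2 .
\]
Choose a unitary matrix $Q=(Q_-,Q_+)$ that makes $G$ upper triangular with the stable eigenvalues first. No regularity of $Q$ in $(a,\zeta)$ is required. The columns of $Q_-$ span $E^s$, and $Z=Q^*v$ satisfies
\[
\frac d{dx}\begin{pmatrix}Z_-\\Z_+\end{pmatrix}=\begin{pmatrix}G_-&G_0\\0&G_+\end{pmatrix}\begin{pmatrix}Z_-\\Z_+\end{pmatrix}+\begin{pmatrix}h_-\\h_+\end{pmatrix}.
\]
Since $G_\pm$ are triangular, Lemma \ref{lopatinskii} gives for $x\ge0$
\[
|e^{xG_-}|+|e^{-xG_+}|\le C(1+x|G|)^{r}e^{-c\gamma^\ell x},\qquad|G|\le C\gamma^{-\ell}.
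\]
The outgoing modes $Z_+$ obey a closed system, whose only bounded solution is
\[
Z_+(x)=-\int_x^\infty e^{(x-x')G_+}h_+(x')\,dx' .
\]
On $\R_+$ the boundary condition then gives $Z_-(0)=-(BQ_-)^{-1}BQ_+Z_+(0)$, and
\[
Z_-(x)=e^{xG_-}Z_-(0)+\int_0^xe^{(x-x')G_-}(G_0Z_++h_-)(x')\,dx' .
\]
On $\R$ the first term is absent and the integral starts at $-\infty$. By Lemma \ref{lopatinskii}, each of these operations costs at most a fixed power of $\gamma^{-1}$.
\end{proof}

\section{Gevrey Estimates}\label{sec_estimates}

We now solve the linear problem with variable coefficients. Fix
\begin{equation}\label{index}
1<s=1+2\beta\le s_0:=1+\frac1{3(n_0+1)(d+3)},
\end{equation}
an integer $l_0\ge2/\beta$, and $L_0\ge1$. Constants may depend on these numbers. They are uniform in $L\in[L_0,3L_0]$.

\subsection{Spaces and constant coefficients}

Let $M_k=L^kk!^s$ and $\vartheta(t)=\min(t,3)$, and define
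\[
[u]_k=M_k^{-1}\big\|e^{-t-k\vartheta(t)}|\nabla^ku|\big\|_{L^\infty},\qquad\|u\|_L=\sup_k\,[u]_k,\qquad|u|_\gamma=\|e^{-\gamma t}u\|_{L^\infty}.
\]
Let $X_L$ be the Banach space of functions on $\R^d\times\R_+$ that vanish for $t\le-1$ and have $\|u\|_L<\infty$. Its elements are smooth functions of $z$ with values in $L^\infty(\R_+)$. Let $X_L^0$ be the subspace of those that also vanish for $t\ge2$. We write $\|u\|_{L,T}$ for the norm taken over $t\le T$ only.

For $l_0<l<k-l_0$ we have $\binom kl\ge ck^{l_0}$. Since $\binom klM_lM_{k-l}=\binom kl^{-2\beta}M_k$, it follows that
\begin{equation}\label{binomial}
\sum_{l=0}^k\binom klM_lM_{k-l}\le CM_k,\qquad\sum_{l>l_0}\binom klM_lM_{k-l+1}\le CM_k .
\end{equation}
The first inequality gives $\|au\|_L\le C\|a\|_L\|u\|_L$ for $a\in X_L^0$. Summing power series, we get $\|A_j(a)-A_j(a')\|_L\le C\|a-a'\|_L$ for small $a,a'\in X_L^0$. Also $\nabla$ maps $X_L$ boundedly into $X_{L'}$ when $L'>L$. All cut-off functions of $t$ are taken in a Gevrey class of index less than $s$, so that they are multipliers of every $X_L$.

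To obtain existence along with the estimate, we also allow difference quotients. For $0<\eps\le1$ let $D_0$ be the backward difference quotient of step $\eps$ in $t$, and $D_j$ the centered one in $y_j$. For $\eps=0$ let $D_j=\p_j$. Put $\LL^\eps(a)=E\p_x+\sum A_j(a)D_j$. The symbol of $(D_j)$ is
\[
\zeta^\eps=\Big(\frac{1-e^{-\eps\tau}}\eps,\ \frac{i\sin\eps\eta_1}\eps,\dots,\frac{i\sin\eps\eta_{d-1}}\eps\Big),
\]
and it satisfies
\begin{equation}\label{symbol}
\Re\zeta_0^\eps\ge\tfrac12\min(\gamma,\eps^{-1}),\qquad|\zeta^\eps|\le\min(|\zeta|,C\eps^{-1}).
\end{equation}
Write $\xi=(\Im\tau,\eta)\in\R^d$. For fixed $\gamma$ and a scalar or operator-valued symbol $\sigma(\xi)$ with inverse Fourier transform $\check\sigma$, let
\[
\Op(\sigma)g=e^{\gamma t}\,\check\sigma*(e^{-\gamma t}g).
\]

\begin{Lemma}\label{constant}
Let $F$ vanish for $t\le t_0$, with $|\nabla^kF|_1<\infty$ for all $k$. The problem $\LL^\eps(0)u=F$, $Bv|_{x=0}=0$ has exactly one solution $u=\GG F$ with the same two properties. The operator $\GG$ commutes with $\nabla$. For some $n_1$, uniformly in $\eps$ and in $\gamma\ge1$,
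\begin{align}
|\GG F|_1&\le C\sum_{j\le n_1}|\nabla^jF|_1,\label{G1}\\
|\GG F|_\gamma&\le C\eps\min(1,\eps\gamma)^{-n_1}|F|_\gamma\qquad(\eps>0).\label{G2}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{res bound}, \eqref{symbol} and the identity $\p\RR=-\RR(\p A)\RR$, the symbol $\RR(0,\zeta^\eps)$ and each of its $\xi$-derivatives are bounded by powers of $|\zeta|$ for $\gamma\ge1$. So $\GG=\Op(\RR(0,\zeta^\eps))$ inverts the problem among functions $u$ with $e^{-\gamma t}u$ tempered. The symbol is holomorphic in $\tau$. By the Paley-Wiener theorem $\GG F$ vanishes for $t\le t_0$, and hence does not depend on $\gamma$.

After division by a large power of $1+|\xi|^2$, the symbol at $\gamma=1$ has an integrable kernel. This gives \eqref{G1}. For $\eps>0$ the symbol is a $2\pi$-periodic function of $\eps\xi$. Its derivatives in that variable, up to order $d+1$, are bounded by $C\eps\min(1,\eps\gamma)^{-n_1}$ if $n_1$ is large. Its Fourier series converges absolutely with the same bound, which gives \eqref{G2}.
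\end{proof}

\subsection{The a priori estimate}

A real function $a\in X_{L_0}^0$ is called \emph{admissible} if
\begin{equation}\label{admissible}
\|a\|_{L_0}+\|\p_xa\|_{2L_0}\le\delta,\qquad a|_{x=0}\in\MM .
\end{equation}

\begin{Proposition}\label{apriori}
There are $\delta,C>0$ such that, for admissible $a$, $0\le\eps\le1$ and $f\in X_L^0$, every solution $u\in X_L$ of
\begin{equation}\label{linear}
\LL^\eps(a)u=f,\qquad Bv|_{x=0}=0
\end{equation}
satisfies $\|u\|_L\le C\|f\|_L$.
\end{Proposition}

\begin{proof}
Put $W_k=M_k^{-1}e^{-t-k\vartheta(t)}|\nabla^ku|$ and $\gamma=k+1$. A large integer $k_0$ will be chosen at the end. Constants $C$ do not depend on $k$, $k_0$, $\eps$ or on $\delta$, once $\delta$ is small.

\smallskip
{\bf Step 1. Reduction to high derivatives.}
We have $u=\GG F$ with
\[
F=f-\sum_j\big(A_j(a)-A_j(0)\big)D_ju,
\]
which is supported in $-1\le t\le2$. The operator $D_j$ is an average of translates of $\p_j$ to earlier or equal times, and it is also bounded by $2/\eps$. Therefore
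\[
[F]_k\le\|f\|_L+C\delta\min\big((k+1)^s,\eps^{-1}\big)\|u\|_L .
\]
Since $|\nabla^kF|_1\le e^{2k}M_k[F]_k$, estimate \eqref{G1} yields
\[
W_k\le C(k+1)^Ce^{k(2-\vartheta(t))}\big(\|f\|_L+\delta\|u\|_L\big).
\]
If $t\le3$ and $\eps\gamma\ge1$, then \eqref{G2} yields $W_k\le C\eps[F]_k$. Consequently
\begin{equation}\label{easy}
W_k\le C(k_0)\big(\|f\|_L+\delta\|u\|_L\big)\qquad\text{if $t\ge3$, or $k\le k_0$, or $\eps\gamma\ge1$}.
\end{equation}
We claim that for large $k$, $\eps\gamma<1$ and every unit vector $e$,
\begin{equation}\label{claim}
|\p_e^ku|_\gamma\le Ck^{-\beta}M_k\big(\|f\|_L+\|u\|_L\big).
\end{equation}
This bounds $W_k$ in all remaining cases. The proposition then follows by taking first $k_0$ large and then $\delta$ small.

To prove \eqref{claim}, normalize $\|f\|_L+\|u\|_L=1$. As $\vartheta(t)\le t$, and $|\vartheta|\le3$ on the support of $u$,
\begin{equation}\label{neighbors}
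|\nabla^ju|_\gamma\le CM_j\qquad\text{for }|j-k|\le l_0+1 .
\end{equation}

\smallskip
{\bf Step 2. Localization in frequency.}
Suppose that $\sigma$ is supported in $|\xi|\le2k^{1+3\beta}$ and that $\|\p^\alpha\sigma\|\le Hk^{-|\alpha|}$ for $|\alpha|\le d+2$. Integration by parts gives
\begin{equation}\label{kernel}
\int(1+k|z|)\|\check\sigma(z)\|\,dz\le CHk^{3d\beta}.
\end{equation}
Let $\psi\in C_c^\infty(|\xi|<2)$ equal $1$ for $|\xi|\le1$, and put $\psi_\flat=\psi(\xi/k^{1+\beta})$, $\psi_\sharp=\psi(\xi/k^{1+3\beta})$. The symbol of $\p_e$ is $\zeta_e=e\cdot\zeta$, and the kernel of $\psi_\flat\zeta_e$ has $L^1$ norm $O(k^{1+\beta})$. By \eqref{neighbors} and the mean value theorem,
\begin{align*}
|\Op(\psi_\flat)\p_e^ku|_\gamma&\le Ck^{1+\beta}M_{k-1}\le Ck^{-\beta}M_k,\\
|(1-\Op(\psi_\sharp))\p_e^ku|_\gamma&\le Ck^{-1-3\beta}(\gamma M_k+M_{k+1})\le Ck^{-\beta}M_k .
\end{align*}
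Using a fixed partition of unity on the sphere, rotated according to $e$, write $\psi_\sharp-\psi_\flat=\psi_0+\psi_1+\dots+\psi_{i_0}$. All terms are supported in $k^{1+\beta}\le|\xi|\le2k^{1+3\beta}$. We arrange that $|e\cdot\xi|\ge|\xi|/8$ on the support of $\psi_0$. On the support of $\psi_i$, $i\ge1$, we arrange that $|e\cdot\xi|\le|\xi|/4$ and $e_i\cdot\xi\ge3|\xi|/4$ for some unit vector $e_i$. There $|\zeta_e/\zeta_{e_i}|\le1/2$ for large $k$, so \eqref{kernel} gives
\[
|\Op(\psi_i)\p_e^ku|_\gamma=\big|\Op\big(\psi_i(\zeta_e/\zeta_{e_i})^k\big)\p_{e_i}^ku\big|_\gamma\le Ck^C2^{-k}M_k .
\]
Only $\Op(\psi_0)\p_e^ku$ is left.

\smallskip
{\bf Step 3. Freezing the coefficients.}
Let $A_{j,l}=\p_e^l(A_j(a))$ and
\[
\PP=E\p_x\p_e^k+\sum_j\sum_{l\le l_0}\binom klA_{j,l}(z,x)\,D_j\p_e^{k-l}.
\]
Applying $\p_e^k$ to \eqref{linear} and using the second inequality in \eqref{binomial}, we get $|\PP u|_\gamma\le CM_k$.

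Let $\varrho=k^{-1/2}$. Cover $\R_+$ by the interval $[0,2\varrho]$, for which we set $x_*=0$ and $I=\R_+$, and by the intervals $[x_*,x_*+\varrho]$ with $x_*\ge2\varrho$, for which we set $I=\R$. Fix one of these intervals. Take $\chi(x)$ equal to $1$ on it, supported within distance $\varrho$ of it, with $|\chi'|\le C/\varrho$. Fix $z_*\in\R^d$, and let $\PP_*$ be $\PP$ with its coefficients frozen at $(z_*,x_*)$. Then
\[
\PP_*(\chi u)=\chi\PP u+\chi'E\p_e^ku+\chi(\PP_*-\PP)u .
\]
For $l\le l_0$ the $A_{j,l}$ are uniformly Lipschitz in $(z,x)$ by \eqref{admissible}, and $\binom klM_{k-l+1}\le Ck^sM_k$. Hence
\begin{equation}\label{freeze}
\begin{split}
e^{-\gamma t}\|\PP_*(\chi u)(z,\cdot)\|_{L^\infty(I)}&\le CM_kk^s\big(\varrho+|z-z_*|\big)\\
&\le CM_kk^{\frac12+2\beta}\big(1+k|z-z_*|\big).
\end{split}
\end{equation}

\smallskip
{\bf Step 4. Inversion at a complex state.}
The symbol of $\PP_*$ is $\zeta_e^k(E\p_x+\tilde A)$, where
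\[
\tilde A(\xi)=\sum_j\zeta_j^\eps\tilde A_j,\qquad\tilde A_j=\sum_{l\le l_0}\binom kl\zeta_e^{-l}A_{j,l}(z_*,x_*).
\]
On the support of $\psi_0$ put
\[
h=\frac k{\zeta_e},\qquad\tilde a=\sum_{l\le l_0}\frac{h^l}{l!}\,\p_e^la(z_*,x_*),\qquad\text{so that}\quad|h|\le\frac{8k}{|\xi|}\le8k^{-\beta}.
\]
As a function of $h$, $A_j(\tilde a)$ is holomorphic and bounded for $|h|\le1$. Its Taylor coefficients up to order $l_0$ are $A_{j,l}(z_*,x_*)/l!$. Also $\binom kl\zeta_e^{-l}=(1+O(1/k))h^l/l!$. Thus
\[
\tilde A_j-A_j(\tilde a)=O(k^{-1}+|h|^{l_0+1})=O(k^{-1}),\qquad|\tilde A-A(\tilde a,\zeta^\eps)|\le Ck^{3\beta}.
\]
Since $a$ is real, $|\Im\tilde a|\le C\delta|h|$. For small $\delta$, \eqref{symbol} and $\eps\gamma<1$ give
\[
|\Re\tilde a|\le\rho_0,\qquad|\Im\tilde a|\,|\zeta^\eps|\le C\delta k\le\kappa\Re\zeta_0^\eps .
\]
If $I=\R_+$, then $x_*=0$ and so $\tilde a\in\MM_\C$. Proposition \ref{resolvent} therefore applies, and $\|\RR(\tilde a,\zeta^\eps)\|\le Ck^{-1+3n_0\beta}$. Because $3(n_0+1)\beta<1$, a Neumann series shows for large $k$ that $E\p_x+\tilde A:{\mathcal D}(I)\to L^\infty(I)$ has an inverse $S(\xi)$ with the same bound.

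We have $|\p_\xi^\alpha\tilde A_j|\le C|\xi|^{-|\alpha|}$. For $\alpha\ne0$ we also have $|\p_\xi^\alpha\zeta^\eps|\le Ck^{1-|\alpha|}$, and hence $|\p_\xi^\alpha\tilde A|\le Ck^{1-|\alpha|}$. Differentiating the inverse,
\[
\|\p^\alpha(\psi_0S)\|\le Ck^{-1+3n_0(d+3)\beta}k^{-|\alpha|},\qquad|\alpha|\le d+2 .
\]
By \eqref{linear}, $e^{-\gamma t}\chi u$ is a function of $z$ with values in ${\mathcal D}(I)$, bounded together with each of its derivatives. So
\[
\Op(\psi_0)\p_e^k(\chi u)=\Op(\psi_0S)\,\PP_*(\chi u).
\]
Evaluate this at $z_*$ and use \eqref{kernel} and \eqref{freeze}. On the chosen interval,
\[
e^{-\gamma t_*}|\Op(\psi_0)\p_e^ku(z_*,\cdot)|\le CM_kk^{-\frac12+\beta(2+3d+3n_0(d+3))}\le CM_kk^{-\beta},
\]
where the last inequality follows from \eqref{index}. The point $z_*$ and the interval were arbitrary, so \eqref{claim} is proved.
\end{proof}

\subsection{Solvability of the linear problem}

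\begin{Proposition}\label{solvability}
Let $a$ be admissible, $\eps=0$ and $f\in X_L^0$. Then \eqref{linear} has a unique solution $u=\Sol_af\in X_L$, and $\|u\|_L\le C\|f\|_L$. If $f=0$ for $t\le t_0$, then $u=0$ for $t\le t_0$. Moreover, for $1\le T<2$,
\begin{equation}\label{normal}
\|\p_xu\|_{2L_0,T}\le C_T\big(\|f\|_{L_0}+\|\p_xf\|_{L_0}\big)
\end{equation}
whenever the right side is finite.
\end{Proposition}

\begin{proof}
Let $Y$ be the space of $F\in X_L^0$ that vanish for $t\le t_0$, where $t_0\ge-1$. Fix $\eps>0$. Use \eqref{G2} with $\gamma=k+1$ for $t\le3$ and with $\gamma=1$ for $t\ge3$. This shows that $\GG:Y\to X_L$ is bounded. Hence
\[
N_\theta F=F+\sum_j\big(A_j(\theta a)-A_j(0)\big)D_j\GG F=\LL^\eps(\theta a)\GG F,\qquad0\le\theta\le1,
\]
is a norm-continuous family of bounded operators on $Y$ with $N_0=I$. Each $\theta a$ is admissible, so Proposition \ref{apriori} gives $\|\GG F\|_L\le C\|N_\theta F\|_L$. In turn $\|F\|_L\le C_\eps\|N_\theta F\|_L$. By the method of continuity $N_1$ is onto.

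We obtain solutions $u^\eps$ of \eqref{linear} that vanish for $t\le t_0$ and are bounded in $X_L$ uniformly in $\eps$. By the equation, the $v^\eps$ are locally uniformly Lipschitz. A weak-$*$ limit as $\eps\to0$ therefore solves \eqref{linear} with $\eps=0$, boundary condition included. Uniqueness follows from Proposition \ref{apriori}.

All the arguments of this section also apply to $\LL^{22}(a)=\sum A_j^{22}(a)\p_j$, with no normal derivative and no boundary condition, by the second bound in \eqref{res bound}. We take $\delta$ small enough for this operator too. Let $1\le T<T'<2$. Suppose that $W$ vanishes for $t\le-1$, that $\|W\|_{L,T'}<\infty$, and that $\LL^{22}(a)W=g_1+g_2$ for $t\le T'$, with $g_1\in X_L^0$. Then
\begin{equation}\label{local}
\|W\|_{L,T}\le C\|g_1\|_L+C_{T,T'}\|g_2\|_{L,T'} .
\end{equation}
Indeed, let $\chi_1(t)$ equal $1$ for $t\le T$ and be supported in $t<T'$. The functions $\LL^{22}(a)(\chi_1W)$ and $g_1+\chi_1g_2$ belong to $X_L^0$ and agree for $t\le T$. So the corresponding solutions agree there.

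The first $r$ equations of \eqref{linear} give $\|\p_xv\|_{2L_0}+\|\nabla\p_xv\|_{2L_0}\le C\|f\|_{L_0}$. Let $W$ be a forward difference quotient of $w$ in $x$. The remaining equations express $\LL^{22}(a)W$ through difference quotients of $f$ and of $\nabla v$, and difference quotients of $A_j(a)$ multiplied by $\nabla u$. By \eqref{admissible}, the $X_{2L_0}$ norms of these terms are bounded by the right side of \eqref{normal}. Now \eqref{local} with $g_1=0$ proves \eqref{normal}.
\end{proof}

\section{The Nonlinear Problem}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
The system \eqref{system} is invariant under dilations. After changing $L$, we may assume that $T=1/2$.

\smallskip
{\bf Step 1. Approximate solution.}
The matrix $A_0$ is invertible by Lemma \ref{hyp}(1). So \eqref{system} determines formal derivatives $u_j=\p_t^ju|_{t=0}$, and they coincide with those computed from \eqref{interior}. Compatibility gives $u_j|_{x=0}\in\MM$. For small $\EE$,
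\begin{equation}\label{formal}
|\p^\alpha u_j|\le C\EE L_1^{j+|\alpha|}(j+|\alpha|)!^s .
\end{equation}
To see this, let $k=j+|\alpha|\ge1$. Then $\p^\alpha u_j$ is a universal sum of products of derivatives of the coefficients and of factors $\p^{\alpha_i}u_0$ with $\sum|\alpha_i|=k$. Since $\prod|\alpha_i|!^{s-1}\le k!^{s-1}$, this sum is at most $k!^{s-1}$ times the Cauchy-Kovalevskaya majorant for data bounded as in the case $s=1$. That majorant is at most $C\EE L_1^kk!$.

We use the Borel theorem in Gevrey classes \cite{Carleson,Petzsche} in the following form. For $s>1$ and $H\ge1$ there are $C,H'$ and functions $\theta_j\in C_c^\infty(-\frac12,\frac12)$ with
\[
\theta_j^{(i)}(0)=\delta_{ij},\qquad|\theta_j^{(k)}|\le CH'^kk!^sH^{-j}j!^{-s}\qquad(i,j,k\ge0).
\]
Take $H=2^{s+1}L_1$ and $u^\app=\sum_j\theta_j(t)u_j(y,x)$. By \eqref{formal}, $u^\app$ is of Gevrey class $s$ in all variables, with norm $O(\EE)$. Its trace lies in $\MM$, and $\LL(u^\app)u^\app$ is flat at $t=0$. Set
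\[
f={\bf1}_{\{t<0\}}\LL(u^\app)u^\app .
\]
For some $L_0$ independent of $\EE$ and for all $q$, we have $\|\p_x^qu^\app\|_{L_0}+\|\p_x^qf\|_{L_0}\le C_q\EE$. The components of $f$ in the two copies of \eqref{pb} agree at $x=0$.

\smallskip
{\bf Step 2. Iteration.}
Let $\chi(t)$ equal $1$ for $t\le1/2$ and $0$ for $t\ge1$. Let ${\mathcal B}$ be the set of admissible $a$ that equal $u^\app$ for $t\le0$. For small $\EE$ it contains $u^\app$. It is complete for the norm $\|\cdot\|_{2L_0}$. We claim that $a\mapsto\chi\Sol_af$ is a contraction of ${\mathcal B}$.

Let $u=\Sol_af$. By Proposition \ref{solvability},
\[
\|\chi u\|_{L_0}+\|\p_x(\chi u)\|_{2L_0}\le C\EE\le\delta .
\]
The function $\LL(a)(u-u^\app)\in X_{2L_0}^0$ vanishes for $t\le0$, so $u=u^\app$ there. At $x=0$ the two copies of \eqref{pb} have the same coefficients, because $a\in\MM$. They also have the same sources, and $v^+=v^-$. Thus $p^+-p^-$ solves a homogeneous transport equation and vanishes in the past. Hence $\chi u|_{x=0}\in\MM$, and $\chi u\in{\mathcal B}$. Finally,
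\[
\Sol_af-\Sol_{a'}f=-\Sol_a\sum_j\big(A_j(a)-A_j(a')\big)\p_j\Sol_{a'}f,
\]
and the $X_{2L_0}$ norm of the right side is at most $C\EE\|a-a'\|_{2L_0}$. This proves the claim for small $\EE$.

Let $a$ be the fixed point and $u=\Sol_af$. Then $u$ solves \eqref{system} for $0\le t\le1/2$, with the given data and with trace in $\MM$. It satisfies bounds of the form \eqref{main estimate}.

\smallskip
{\bf Step 3. Higher normal derivatives.}
We show by induction on $q$ that $\|\p_x^qu\|_{L,T}<\infty$ for all $L\in(2L_0,3L_0]$ and $1\le T<2$. This is known for $q\le1$. Assume it up to some $q\ge1$. The first $r$ equations give it for $\p_x^{q+1}v$. Let $W$ be a forward difference quotient of $\p_x^qw$ in $x$. Since $a=\chi u$, the other equations give
\[
\LL^{22}(a)W=g_1+g_2 .
\]
Here $g_1$ collects the terms in which all normal derivatives fall on the $w$-component of $a$. It is a product of $\chi W$, of $A_j'(a)$ and of a translate of $\nabla u$. So $\|g_1\|_L\le C\EE\|W\|_{L,T}$, with $C$ independent of $q$. By the induction hypothesis and the bound on $\p_x^{q+1}v$, the norm $\|g_2\|_{L,T'}$ is bounded uniformly in the step. For small $\EE$ the term $g_1$ is absorbed in \eqref{local}, and the induction is complete.

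Thus $u\in G^s_{1/2}$. Lemma \ref{recover} now gives the solution in part (1).

\smallskip
{\bf Step 4. Uniqueness.}
Let $u'$ correspond to a second solution. It has the same Taylor series at $t=0$, so we may extend it by $u^\app$ for $t<0$. Let $t_0\ge0$ be the largest time up to which $u=u'$, and suppose that $t_0<1/2$.

Move $t_0$ to $0$ and dilate all variables by a large factor. On $|t|\le1$ both solutions are then of size $O(\EE)$, and the Gevrey norms of their derivatives are as small as we wish. Take $\chi_0(t)$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Then $a=\chi_0u$ and $a'=\chi_0u'$ are admissible, and $W=a-a'$ satisfies
\[
\LL(a)W+bW=g,\qquad bW=\sum_j\big(A_j(a)-A_j(a')\big)\p_ja',
\]
with a small matrix $b\in X^0_{2L_0}$. The source $g=\LL(a)a-\LL(a')a'$ vanishes for $t\le1/2$. So does every term of the Neumann series $W=\sum_i(-\Sol_ab)^i\Sol_ag$. This contradicts the choice of $t_0$.

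\smallskip
{\bf Step 5. Large data.}
In part (2), a dilation about the origin makes the data small in the norm $\|\cdot\|_{s,1}$ on the half-ball of radius $2$. Construct $u^\app$ there, and multiply it by a Gevrey cut-off function of $(y,x)$ equal to $1$ on the unit half-ball. The trace stays in the linear space $\MM$. Denote the result again by $u^\app$. Now $\LL(u^\app)u^\app$ is flat at $t=0$ only on the unit half-ball. We therefore extend it from $t<0$ to $t\ge0$ by the series $\sum_j\theta_j(t)f_j(y,x)$, where the $f_j$ are its time derivatives at $t=0$ and $H$ is chosen large enough.

The resulting source $f$ has all the properties listed in Step 1. It vanishes for $t\ge0$ over the unit half-ball. Steps 2 and 3, followed by the local form of Lemma \ref{recover}, prove part (2).
\end{proof}

\section{Applications to Euler and MHD Flows}\label{sec_applications}

In this section we prove Theorems \ref{thm euler} and \ref{thm mhd}. The density, velocity, pressure and entropy are denoted by $\rho,\bu,P,S$. Auxiliary letters are reused with new meanings.

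\subsection{Euler}

\begin{proof}[Proof of Theorem \ref{thm euler}]
(1) Put $\nu=(-p,1)$. Assumptions (A1) and (A2) hold with $N=4$, $m=2$, $R=(\bu\cdot\nu,P)$ and $\lambda=\bu\cdot\nu$. By \cite{Miles,CM}, a planar sheet has no growing modes when $|[\bu]|\ge(c_+^{2/3}+c_-^{2/3})^{3/2}$. The strict inequality is an open condition, so it implies (L). It holds in the case \eqref{critical} by the inequality between power means.

(2) In the frame moving with $X=gt^2/2$ there is a gravity $-g\,{\bf e}_X$. On $\pm X>0$ take the hydrostatic flow with constant sound speed $c_\pm$ and constant tangential velocity $V_\pm$:
\[
P=P_0e^{-\Gamma gX/c^2},\qquad\rho=\Gamma P/c^2,\qquad V_--V_+=\sqrt2\,(c_++c_-).
\]
By scaling, wave number $\eta$ with gravity $g$ is equivalent to wave number $1$ with gravity $g/\eta$. So we take $\eta=1$ and let $g\to0$.

Consider a displacement $\xi$ proportional to $e^{i(y-\omega t)+\mu X}$, and let $\Omega=\omega-V$. The linearized equations are
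\[
\dot P=\rho g\xi_X-\rho c^2\Dv\xi,\qquad\dot\rho=\frac{\Gamma g}{c^2}\rho\xi_X-\rho\Dv\xi,\qquad\rho\Omega^2\xi=\nabla\dot P+\dot\rho g\,{\bf e}_X .
\]
Since $\rho c^2=\Gamma P_0$ on both sides of the front, the boundary conditions are $[\xi_X]=[\Dv\xi]=0$. Put $Z=\Omega/c$. Eliminating $\xi_y$ and $\dot\rho$, we find
\begin{align*}
\Big(\mu-\frac g{c^2}\Big)\xi_X&=\frac{1-Z^2}{\Omega^2}\,\frac{\dot P}\rho,\\
\Big(\Omega^2-\frac{(\Gamma-1)g^2}{c^2}\Big)\xi_X&=\Big(\mu-\frac{(\Gamma-1)g}{c^2}\Big)\frac{\dot P}\rho .
\end{align*}
At $\omega_0=V_++\sqrt2c_+$ we have $Z_\pm=\pm\sqrt2$. Near $(\omega,g)=(\omega_0,0)$ choose on each side the analytic root
\begin{equation}\label{mu}
\mu=i\sqrt{Z^2-1}+\frac{\Gamma g}{2c^2}+O(g^2).
\end{equation}
For this root,
\[
\frac{\Dv\xi}{\xi_X}=\frac g{c^2}+\Big(\mu-\frac g{c^2}\Big)\frac{Z^2}{Z^2-1}.
\]
Now $Z^2/\sqrt{Z^2-1}=2+2(\omega-\omega_0)^2/c^2+O(|\omega-\omega_0|^3)$. The dispersion relation $[\Dv\xi/\xi_X]=0$ therefore reads
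\[
\big[c^{-2}\big]\Big(2i(\omega-\omega_0)^2+(\Gamma-1)g\Big)=O\big(|\omega-\omega_0|^3+g|\omega-\omega_0|+g^2\big).
\]
As $c_+\ne c_-$, Rouch\'e's theorem gives a root
\[
\omega=\omega_0+\frac{1+i}2\sqrt{(\Gamma-1)g}+O(g).
\]
By \eqref{mu}, $\mp\Re\mu_\pm$ is positive and of order $\sqrt g$, so all the perturbations decay on both sides. Scaling back gives the stated growth rate. The initial value of the mode has $C^k$ norms polynomial in $\eta$, and Gevrey norms at most $\exp(C\eta^{1/s})$. This proves the last assertion.
\end{proof}

\subsection{MHD}

We regard ideal MHD as the $8\times8$ system formed by
\begin{equation*}
\begin{split}
&\p_t\rho+\Dv(\rho\bu)=0,\qquad\p_t\bH-\nabla\times(\bu\times\bH)=0,\\
&\p_t(\rho\bu)+\Dv(\rho\bu\otimes\bu-\bH\otimes\bH)+\nabla\big(P+\tfrac12|\bH|^2\big)=0
\end{split}
\end{equation*}
and the conservation of energy, with positive temperature and $c^2=P_\rho(\rho,S)>0$. Let $\nu=(-p,1)$. After reversing the sign of $\bH$ if necessary, an Alfv\'en discontinuity is one with $\bH\cdot\nu\ne0$ and $[\bH]\ne0$ across which
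\begin{equation}\label{invariants}
R=\big(\bu-\bH/\sqrt\rho,\ \rho,\ S,\ |\bH|^2,\ \bH\cdot\nu\big)
\end{equation}
is continuous. Its speed is $\lambda=(\bu-\bH/\sqrt\rho)\cdot\nu$.

\begin{proof}[Proof of Theorem \ref{thm mhd}(1)]
The flux Jacobian in a direction $\nu$ maps into the hyperplane $\dot\bH\cdot\nu=0$, on which it has the seven classical wave speeds as eigenvalues. The eighth eigenvalue is $0$. So (A1) holds. The normal and tangential fields do not vanish, and $\lambda\ne0$ in our frame. Hence $\lambda$ is simple. The level sets of \eqref{invariants} are circles tangent to its eigenvector, and all wave speeds are constant on them. So (A2) holds with $m=1$.

It remains to check that a growing mode of the $8\times8$ system satisfies the divergence constraint. By the linearized Rankine-Hugoniot conditions, the distribution $\dot\bH-\dot\varphi[\bH]\delta_{\rm front}$ has a time-independent divergence. This divergence has the form $e^{\tau t+i\eta\cdot y}\phi(X-\lambda t-p\cdot y)$ with $\phi$ tempered. Thus $\tau\phi=\lambda\phi'$ on $\R$, which forces $\phi=0$. The growing modes \eqref{mode} are therefore growing modes of the usual MHD problem, and (L) holds. For the same reason $\p_t\Dv\bH=0$ holds, in the sense of distributions, for the nonlinear solution.
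\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mhd}(2)]
The constrained equations are invariant under rotations, Galilean transformations and changes of units. So we may take
\[
p=0,\qquad\rho=1,\qquad\bu^\pm=\bH^\pm,\qquad|\bH^\pm|=1,\qquad H_n=b\in(0,1).
\]

\smallskip
{\bf Step 1. A reduced system.}
In a growing mode, $\dot S$ is transported towards increasing $X$ and is continuous. Hence $\dot S=0$. The quantities
\[
r=\dot\rho,\qquad q=c^2r+\bH\cdot\dot\bH,\qquad\bw=\dot\bu-\dot\bH+\tfrac12r\bH
\]
are continuous at $X=0$ by \eqref{invariants}. With $D=\bH\cdot\nabla$, the linearized equations are
\begin{equation}\label{lin mhd}
\begin{gathered}
r_t+Dr+\Dv\dot\bu=0,\qquad\dot\bu_t+D(\dot\bu-\dot\bH)+\nabla q=0,\\
\dot\bH_t-D(\dot\bu-\dot\bH)+\bH\Dv\dot\bu=0,\qquad\Dv\dot\bH=0.
\end{gathered}
\end{equation}
They imply a closed system for $V=(\bw,q,r)$:
\begin{equation}\label{reduced}
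\begin{split}
&\bw_t+\tfrac12\bH r_t+2D\bw+\nabla q=0,\\
&r_t+\tfrac12Dr+\Dv\bw=0,\\
&\tfrac12\bH\cdot\bw_t+q_t-(c^2+\tfrac34)r_t+\tfrac12D(q-r)=0 .
\end{split}
\end{equation}
If $V=0$, then \eqref{lin mhd} gives $\dot\bu=\dot\bH=0$, and $\tau\dot\varphi=w_n=0$. So a growing mode has $V\ne0$.

The matrices of \eqref{reduced} are symmetric. The normal one is invertible and is the same on both sides. Its bilinear form is
\[
\QQ(V,V')=2b\,\bw\cdot\bw'+qw_n'+q'w_n+\tfrac b2(qr'+q'r-rr').
\]
For waves $e^{i(\bk\cdot(y,X)-\omega t)}$ with $\bk=(\eta,k_n)$ and $\Im\omega>0$, put
\[
\alpha=\bH\cdot\bk,\qquad\Omega=\omega-\alpha,\qquad\theta=\omega-2\alpha .
\]
The characteristic equation of \eqref{reduced} is
\begin{equation}\label{dispersion}
\theta\,\big\{\Omega^4-\bk^2\big((1+c^2)\Omega^2-c^2\alpha^2\big)\big\}=0,\qquad\bk^2=\bk\cdot\bk .
\end{equation}
It has no real root $k_n$. For $\eta=0$ the speeds are $2b$, $b\pm c_{\rm slow}$ and $b\pm c_{\rm fast}$, and only $b-c_{\rm fast}$ is negative. Hence on each side exactly one root has $\Im k_n<0$. For this root $\Im\Omega>0$ and $\Im\theta>0$, and the eigenvector $V^\pm$ is given by
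\[
r=1,\qquad q=1+c^2\omega\theta/\Omega^2,\qquad\bw=(q\bk-\tfrac12\omega\bH)/\theta .
\]
For $X<0$, a decaying solution is a multiple of $V^-e^{ik_n^-X}$. For $X>0$, the outgoing mode $\QQ(V^+,V(X))$ is a multiple of $e^{ik_n^+X}$, and so it vanishes. A growing mode therefore requires
\begin{equation}\label{Q zero}
\QQ(V^+,V^-)=0 .
\end{equation}

\smallskip
{\bf Step 2. The limit $c=0$.}
Take $q=1$ and $\bk^2=\Omega^2$. Let $\bH_t$ be the tangential field, and put
\[
\mu=\sqrt{1-b^2},\qquad\omega'=\omega-\bH_t\cdot\eta,\qquad\sigma=-(k_n+b\Omega).
\]
Then
\begin{equation}\label{cold}
\sigma^2=\omega'^2-\mu^2|\eta|^2,\qquad\mu^2k_n=-\sigma-b\omega',\qquad\mu^2\Omega=\omega'+b\sigma .
\end{equation}
The root with $\Im k_n<0$ is the branch with $\Im\sigma\ge\Im\omega$. It extends continuously to the closed hemisphere $\{|\omega|^2+|\eta|^2=1,\ \Im\omega\ge0\}$, where
\begin{equation}\label{branch}
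\Im\sigma\ge0,\qquad\Re\sigma\,\Re\omega'\ge0 .
\end{equation}
There $\theta\ne0$. Otherwise $\bk$ is real and $\bk^2=\alpha^2$, so $\bk=\alpha\bH$. Then $\sigma=-2b\alpha$ and $\omega'=(2-\mu^2)\alpha$, and \eqref{branch} forces $\alpha=0$, that is $(\omega,\eta)=0$.

The vector ${\bf m}=\theta\bw=\bk-\frac12\omega\bH$ satisfies
\[
{\bf m}^2=\omega\theta+\tfrac14\theta^2,\qquad m_n=-\sigma-b\omega-\tfrac b2\theta,\qquad[{\bf m}]^2=[k_n]^2+\tfrac14\omega^2|[\bH]|^2 .
\]
Inserting these in $\QQ$, we obtain
\begin{equation}\label{Delta}
\Delta:=-\theta_+\theta_-\QQ(V^+,V^-)=\theta_+\sigma_-+\theta_-\sigma_++b\Big([k_n]^2-[\alpha]^2+\tfrac14|[\bH]|^2\omega^2\Big).
\end{equation}
We claim that for fixed $b$ and small $[\bH]\ne0$, $\Delta$ has no zero on the closed hemisphere.

Suppose not, and take a convergent sequence of zeros with $0\ne[\bH]\to0$. In the limit $2\theta\sigma=0$. So $\varsigma:=|\sigma_+|+|\sigma_-|\to0$, and $\omega'_\pm$ tend to a real number $\omega'_*$ with $|\omega'_*|=\mu|\eta|\ne0$. By \eqref{cold}, $\theta_\pm$ tend to
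\[
\theta_*=(2\mu^{-2}-1)\omega'_*-\bH_t\cdot\eta,
\]
which is nonzero and has the sign of $\omega'_*$. Taking the jump and the imaginary part of the first equation in \eqref{cold}, we get
\[
[\bH_t]\cdot\eta=O(\varsigma^2),\qquad\Im\omega=O(\varsigma^2).
\]
Hence $[k_n]$ and $[\alpha]$ are $O(\varsigma)$, and \eqref{Delta} becomes
\[
0=\theta_*\sigma_++\theta_*\sigma_-+\tfrac b4|[\bH]|^2(\Re\omega)^2+o(1)\,\varsigma .
\]
By \eqref{branch} the first three terms lie in one closed quadrant. So the modulus of their sum is at least $2^{-1/2}$ times the sum of their moduli. It follows that eventually $\varsigma=0$ and $\omega=0$. Then $\bH_t^+\cdot\eta=\bH_t^-\cdot\eta=\pm\mu|\eta|$. Since $|\bH_t^\pm|=\mu$, this means $[\bH]=0$, a contradiction.

\smallskip
{\bf Step 3. Small sound speed.}
Fix $\bH^\pm$ as in Step 2. It is enough to exclude a sequence of solutions of \eqref{Q zero} with $\Im\omega>0$, $|\omega|^2+|\eta|^2=1$, $c\to0$, and fields tending to $\bH^\pm$. The quartic in \eqref{dispersion} has leading coefficient $b^4-b^2\ne0$ in $k_n$. So we may assume that $\omega$, $\eta$ and $k_n^\pm$ converge. We identify the limit on each side.

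Suppose first that $\Omega\to0$. Since $\Im\Omega=\Im\omega+b|\Im k_n|$, the limit of $(\omega,\bk)$ is real, and $\bk\ne0$ there. Near that point \eqref{dispersion} gives
\[
\Omega=\pm c\,\alpha\Big(\frac{\bk^2}{(1+c^2)\bk^2-\Omega^2}\Big)^{1/2}.
\]
The factor multiplying $c$ is holomorphic, bounded, and real for real arguments. Hence $\Im\Omega\le Cc\,(\Im\omega+|\Im k_n|)$, which is impossible for small $c$.

So $\Omega$ has a nonzero limit. Then $q\to1$, and the limit satisfies $\bk^2=\Omega^2$. If the limit of $(\omega,k_n)$ is not real, the inequality $\Im k_n\le0$ selects the branch of Step 2. If it is real, the imaginary part of the equation $\Omega^2-q\bk^2=0$ reads
\[
(\Omega_*+o(1))\Im\omega+(\sigma_*+o(1))\Im k_n=0,
\]
where stars denote limits. This forces $\Omega_*\sigma_*\ge0$. Since $|k_n|\le|\Omega|$ in the limit, $\omega'=\Omega+bk_n$ has the sign of $\Omega_*$ there. So \eqref{branch} holds, and we are again on the branch of Step 2.

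Passing to the limit in \eqref{Q zero} now gives a zero of $\Delta$ on the closed hemisphere, contrary to Step 2.
\end{proof}

\end{document}
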